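\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}

\begin{document}

\title[Mixed spectral nature: a short proof]{A short proof of the mixed spectral nature of the Thue--Morse Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Qu and Yao proved that the spectrum of the Thue--Morse Hamiltonian contains two dense uncountable sets $\Sigma_{II}$ and $\Sigma_{III}$ on which
$$e^{c_1\gamma\sqrt n}\le\|T_n(E)\|\le e^{c_2\gamma\sqrt n},$$
and that these sets carry two-sided and one-sided pseudo-localized states, respectively. We give a short self-contained proof of these results and of the accompanying estimates for the spectral measure. The two sets are treated together, by means of an exact formula for the dyadic transfer matrices. The proof also shows that the local dimension of the spectral measure equals $2$ at every point of $\Sigma_{III}$.
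\end{abstract}

\maketitle

\section{Introduction}

The Thue--Morse Hamiltonian models a one-dimensional medium that is ordered but not periodic. Let $\varsigma$ be the substitution $a\mapsto ab$, $b\mapsto ba$, and let $u=u_1u_2\cdots=abbabaab\cdots$ be its fixed point starting with $a$. For $n\ge1$, put $w(n)=w(1-n)=1$ if $u_n=a$, and $w(n)=w(1-n)=-1$ if $u_n=b$. Fix a real $\lambda\ne0$ and define $H$ on $\ell^2(\Z)$ by
$$(H\psi)_n=\psi_{n+1}+\psi_{n-1}+\lambda w(n)\psi_n .$$
A \emph{solution} at the energy $E\in\R$ is any sequence $\psi$ with $H\psi=E\psi$. Put $\vec\psi_n=(\psi_{n+1},\psi_n)^t$. The transfer matrix $T_{k\to n}=T_{k\to n}(E)$ is the matrix that sends $\vec\psi_k$ to $\vec\psi_n$ for every solution. We abbreviate $T_{0\to n}$ to $T_n$, so that
$$T_n=M_n\cdots M_1\quad(n\ge1),\qquad M_n=\begin{pmatrix}E-\lambda w(n)&-1\\1&0\end{pmatrix}.$$

\subsection{Literature and background}
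Axel and Peyri\`ere \cite{AP} and Bellissard \cite{B} studied this model through the polynomials $t_n(E)=\tr T_{2^n}(E)$, $n\ge1$. The spectrum $\sigma(H)$ has Lebesgue measure zero \cite{BG}, and it contains a dense set of energies with bounded transfer matrices \cite{AP,DT,LQ}. Liu and Qu \cite{LQ} bounded its Hausdorff dimension from below uniformly in $\lambda$. A recent preprint of Liu and Lv \cite{LL} shows that this dimension is $1$.

Liu, Qu and Yao \cite{LQY} discovered energies in $\sigma(H)$ at which $(t_n)$ is unbounded, and described the transfer matrices, the solutions and the spectral measure there. Theirs is the only proof we know. It finds the energies from the topology of the repeller of a planar polynomial map. Then, for each of two classes of energies, it computes limits of rescaled transfer matrices, constructs stable directions by Oseledets' argument, and interpolates by an induction on base-$4$ digits. Local dimensions are obtained from power-law subordinacy theory \cite{JL}. The proof given here needs none of these steps.

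\subsection{Main results}
The results below are those of \cite{LQY}, with an improvement in Theorem \ref{locdim}. The first one concerns the whole spectrum.

\begin{thm}\label{upper}
There is $c=c(\lambda)>0$ such that $\|T_{\pm n}(E)\|\le e^{c\sqrt n}$ for all $E\in\sigma(H)$ and $n\ge1$.
\end{thm}

An energy $E\in\R$ has \emph{type I} if $t_k(E)=0$ for some $k\ge1$. It has \emph{type II} if
\begin{equation}\label{type}
|t_m(E)|\le2<|t_{m+1}(E)|
\end{equation}
for all large even $m$, and \emph{type III} if \eqref{type} holds for all large odd $m$. The corresponding sets are denoted by $\Sigma_I$, $\Sigma_{II}$ and $\Sigma_{III}$.

\begin{prop}\label{extended}
If $E\in\Sigma_I$, then $C=\sup_{n\in\Z}\|T_n\|$ is finite. Hence $C^{-1}\|\vec\psi_0\|\le\|\vec\psi_n\|\le C\|\vec\psi_0\|$ for every solution $\psi$.
\end{prop}

\begin{thm}\label{dense}
The sets $\Sigma_I$, $\Sigma_{II}$ and $\Sigma_{III}$ are dense subsets of $\sigma(H)$, and the last two are uncountable.
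\end{thm}

\begin{thm}\label{norm}
Let $E\in\Sigma_{II}\cup\Sigma_{III}$. Then
$$\gamma=\gamma(E):=-\lim_{m\to\infty}2^{-\lfloor m/2\rfloor}\log|t_m(E)|$$
exists and is positive, where $m$ is even for type II and odd for type III. For all large $n$,
$$e^{\gamma\sqrt n/3}\le\|T_{\pm n}(E)\|\le e^{3\gamma\sqrt n}.$$
\end{thm}

A nonzero solution $\psi$ is \emph{right-subordinate} if $\sum_{n=1}^N|\psi_n|^2=o(\sum_{n=1}^N|\phi_n|^2)$ for every solution $\phi$ independent of $\psi$. Left-subordinate solutions are defined in the same way, and \emph{subordinate} means both. Each kind is unique up to a scalar when it exists. Put
$$v_\theta=\begin{pmatrix}\cos\theta\\-\sin\theta\end{pmatrix},\qquad U=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\text{so that}\quad Uv_\theta=v_{-\pi/2-\theta}.$$

\begin{thm}\label{II}
Let $E\in\Sigma_{II}$. There are $\eta\in\{1,-1\}$, $\alpha>0$ and $c\ne0$ such that the solution with $\vec\psi_0=v_{\eta\pi/4}$ is subordinate, and the following hold.

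(i) We have $\|\vec\psi_{\pm n}\|\lesssim n^\alpha$, $\|\vec\psi_{\pm2^{2n}}\|\lesssim e^{-2^n\gamma}$ and
$$\vec\psi_{2^{2n+1}}=-\eta\,U\vec\psi_{-2^{2n+1}}=\pm c\,v_{-\eta\pi/4}+O(e^{-2^{n+1}\gamma}).$$

(ii) Every solution $\phi$ independent of $\psi$ satisfies $\|\vec\phi_{\pm n}\|\gtrsim e^{\gamma\sqrt n/3}$.
\end{thm}

\begin{thm}\label{III}
Let $E\in\Sigma_{III}$. There are $\theta\not\equiv\pm\pi/4\pmod\pi$ and $\alpha>0$ such that the solution with $\vec\psi^r_0=v_\theta$ is right-subordinate, the solution with $\vec\psi^l_0=v_{-\pi/2-\theta}$ is left-subordinate, and the following hold.

(i) We have
\begin{align*}
\|\vec\psi^r_n\|&\lesssim n^\alpha,&\|\vec\psi^r_{-n}\|&\gtrsim e^{\gamma\sqrt n/3},\\
\|\vec\psi^r_{2^{2n+1}}\|&\lesssim e^{-2^n\gamma},&\vec\psi^r_{2^{2n}}&=\pm\tfrac1{\sqrt2}\,v_{-\pi/2-\theta}+O(e^{-2^n\gamma}).
\end{align*}
Moreover $\vec\psi^l_{-n}=U\vec\psi^r_n$ for all $n\in\Z$, so $\psi^l$ obeys the reflected estimates.

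(ii) Every solution $\phi$ that is a multiple of neither $\psi^r$ nor $\psi^l$ satisfies $\|\vec\phi_{\pm n}\|\gtrsim e^{\gamma\sqrt n/3}$.
\end{thm}

\begin{remark}
The constant $\gamma$ is the same as in \cite{LQY}, where the lower bounds for solutions are stated with $\gamma/4$. In the arXiv version of \cite{LQY}, the factor $U$ of Theorem \ref{II}(i) is missing from the statement, but it is present in the proof.
\end{remark}

The spectral measure $\mu$ of $H$ is the sum of the spectral measures of $\delta_0$ and $\delta_1$. Its local dimension at $E$ is
$$d_\mu(E)=\liminf_{\epsilon\to0}\frac{\log\mu((E-\epsilon,E+\epsilon))}{\log\epsilon},$$
which is $+\infty$ off the support of $\mu$.

\begin{thm}\label{locdim}
We have $d_\mu\ge1$ on $\Sigma_I$, $d_\mu=0$ on $\Sigma_{II}$, and $d_\mu=2$ on $\Sigma_{III}$. Hence $\mu(\Sigma_I)=\mu(\Sigma_{III})=0$ and $\dim_H\Sigma_{II}=0$.
\end{thm}

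\begin{remark}
In \cite{LQY}, the bound $d_\mu\ge2$ and the vanishing of $\mu$ are proved on a subset $\Sigma_{III,1}\subset\{\lambda,-\lambda\}$ of $\Sigma_{III}$. On the rest of $\Sigma_{III}$ the bound obtained there is $d_\mu\ge1$.
\end{remark}

\subsection{Ideas of the proof}
There are four steps.

First, one matrix $J$, with $J^2=-I$ and $JU=-UJ$, describes all dyadic scales:
$$2T_{2^n}=t_nI+y_nJ+z_nJ^{n-1}U,\qquad y_{n+1}=t_ny_n,\quad z_{n+1}=y_nz_n .$$
The initial vector of the subordinate solution can be read off from this formula. It is an eigenvector of $U$ for type II and of $JU$ for type III. This accounts for all the differences between the two types.

Second, an interval that $t_m$ maps onto $[-1,1]$ contains two disjoint intervals that $t_{m+2}$ maps onto $[-1,1]$. This follows from the intermediate value theorem, and it produces uncountably many energies of each type.

Third, let $L=2^m$, with $m$ as in \eqref{type}. The norms of $T_L,T_{2L},T_{3L},T_{4L}$ have orders $\rho,\rho^2,\rho,\rho^2$, where $\log\rho$ is comparable to $\sqrt L$. Each site in $[L,4L]$ is within distance $L$ of an odd multiple of $L$, which gives all the upper bounds, and of an even multiple, which gives all the lower bounds.

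Fourth, local dimensions come from applying the spectral theorem to truncated solutions and truncated Green's functions.

Several ingredients have earlier sources. Expansions of $T_{2^n}$ in Pauli matrices appear in \cite{CKM,GK}. The direction of the term $z_nJ^{n-1}U$ was identified in \cite{DP} for odd $n$ and in \cite{LQY} for even $n$. The recursion for $(t_n,y_n^2)$ is the trace map of \cite{AP,B}, and the one for $(t_n,z_n^2)$ is used in \cite{LL}. From \cite{LQY} we take the condition $|t_m|\le1$, the geometric growth of $z_m^2$ under it, the use of the cancellation in $T_{3L}$, and the argument of Section \ref{sec-upper}. All of these are proved below.

\medskip

We write $f\lesssim g$ if $f\le Cg$, where $C$ may depend on $\lambda$, on $E$ and on the vector or solution considered, and $f\sim g$ if $f\lesssim g\lesssim f$. Norms are Euclidean, so $\|X^{-1}\|=\|X\|\ge1$ for $X\in{\rm SL}(2,\R)$.

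Section \ref{sec-prelim} contains the formula for $T_{2^n}$. Theorem \ref{upper} and Proposition \ref{extended} are proved in Section \ref{sec-upper}, Theorem \ref{dense} in Section \ref{sec-dense}, Theorems \ref{norm}--\ref{III} in Section \ref{sec-types}, and Theorem \ref{locdim} in Section \ref{sec-dim}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Basic facts}
A bar on a transfer matrix means that $a$ and $b$ have been exchanged. Put $A_n=T_{2^n}$ and $B_n=\overline T_{2^n}$. Then
$$A_{n+1}=B_nA_n,\qquad B_{n+1}=A_nB_n,$$
so $\tr B_n=t_n$ for $n\ge1$. By the Cayley--Hamilton theorem, $A_{n+2}=A_nB_n^2A_n=t_nA_nB_nA_n-A_n^2$ and $A_nB_nA_n=t_{n+1}A_n-B_n^{-1}$. Hence, for $n\ge1$,
\begin{equation}\label{CH}
A_{n+2}=t_n(t_{n+1}-2)A_n+t_n(A_n+B_n)+(1-t_n^2)I,
\end{equation}
and likewise with $A$ and $B$ exchanged. Taking traces gives
\begin{equation}\label{trace}
2-t_{n+2}=t_n^2(2-t_{n+1}).
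\end{equation}
In particular,
\begin{equation}\label{below}
t_k<2\quad\Longrightarrow\quad t_n<2\ \text{ for }2\le n\le k.
\end{equation}

Since $UM_nU=M_n^{-1}$ and $w(1-n)=w(n)$, we have
\begin{equation}\label{reflect}
T_{-n}=UT_nU,\qquad \overline T_{-n}=U\overline T_nU .
\end{equation}
By induction on $m$, reversal fixes the words $\varsigma^m(a)$ and $\varsigma^m(b)$ if $m$ is even, and exchanges them if $m$ is odd. The sequence $u$ is a concatenation of these two words. So the $2^m$ letters read in either direction from a cut between two of the words begin $u$ or its barred copy. Therefore, for $j\ge1$ and $|k|\le2^m$,
\begin{equation}\label{cut}
T_{j2^m\to j2^m+k},\ \overline T_{j2^m\to j2^m+k}\in\{T_k,\overline T_k\}.
\end{equation}

The next lemma is a standard periodic approximation argument.

\begin{lemma}\label{weyl}
If an open interval $O$ meets $\sigma(H)$, then $t_n(O)\supset[-2,2]$ for all large $n$.
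\end{lemma}

\begin{proof}
Take $E\in\sigma(H)$ with $(E-\epsilon,E+\epsilon)\subset O$, and a finitely supported $f$ with $\|(H-E)f\|<\epsilon\|f\|$. On $[1-4^k,4^k]$ the potential spells $\varsigma^{2k}(aa)$, and this word occurs in $u$ because $u_6u_7=aa$. After translating $f$, we may thus assume that its support lies in $[2,2^n-1]$ for all large $n$. The periodic and antiperiodic restrictions of $H$ to $[1,2^n]$ are symmetric matrices which act on $f$ as $H$ does. So each has an eigenvalue in $O$. At these eigenvalues $t_n$ equals $2$ and $-2$, respectively.
\end{proof}

\subsection{An exact formula for $A_n$ and $B_n$}

\begin{lemma}\label{form}
Suppose that $t_k(E)<2$ for some $k\ge2$. There are a real matrix $J$ with $J^2=-I$ and $JU=-UJ$, and real numbers $y_n,z_n$ with $z_1=-2\lambda$, such that for all $n\ge1$, with $R_n=J^{n-1}U$,
\begin{gather}
2A_n=t_nI+y_nJ+z_nR_n,\qquad 2B_n=t_nI+y_nJ-z_nR_n,\label{AB}\\
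y_{n+1}=t_ny_n,\qquad z_{n+1}=y_nz_n,\label{yz}\\
y_n^2=2-t_{n+1}=z_n^2+4-t_n^2.\label{quad}
\end{gather}
\end{lemma}

\begin{proof}
Put $q=E^2-\lambda^2$. Direct multiplication gives $t_1=q-2$, $t_2=q^2-4E^2+2$ and
$$2A_1=t_1I+K-2\lambda U,\quad 2B_1=t_1I+K+2\lambda U,\quad K=\begin{pmatrix}q&-2E\\2E&-q\end{pmatrix}.$$
Here $KU=-UK$ and $K^2=(t_2-2)I$. By \eqref{below} we may set $y_1=\sqrt{2-t_2}>0$ and $J=K/y_1$. This gives \eqref{AB} for $n=1$. Define the remaining $y_n,z_n$ by \eqref{yz}.

We have $R_n^2=I$ and $JR_n=-R_nJ$. So $J$ and $R_n$ have trace zero, and $(y_nJ+z_nR_n)^2=(z_n^2-y_n^2)I$. If \eqref{AB} holds for some $n$, taking determinants gives $t_n^2+y_n^2-z_n^2=4$. Hence
\begin{align*}
4B_nA_n&=(t_nI+y_nJ)^2-z_n^2I+2y_nz_nJR_n\\
&=2\big((2-y_n^2)I+y_{n+1}J+z_{n+1}R_{n+1}\big).
\end{align*}
Changing the sign of $z_n$ gives $4A_nB_n$. This proves \eqref{quad} for $n$ and \eqref{AB} for $n+1$.
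\end{proof}

\section{The uniform upper bound; type-I energy}\label{sec-upper}

\begin{proof}[Proof of Theorem \ref{upper}]
Suppose that $|t_n|,|t_{n+1}|>2$ on an open interval. By \eqref{trace}, $|t_j|>2$ there for all $j\ge n$, so the interval misses $\sigma(H)$ by Lemma \ref{weyl}. Thus, at $E\in\sigma(H)$, one of any two consecutive traces lies in $[-2,2]$.

Put $h_n=\max(\|A_n\|,\|B_n\|)$. For $n\ge1$ we have $|t_n|\le2h_n$ and $|t_{n+1}|\le2h_n^2$. By \eqref{trace},
$$|t_n(t_{n+1}-2)|=\sqrt{|t_{n+1}-2|\,|t_{n+2}-2|}.$$
The left side is at most $8h_n$ if $|t_{n+1}|\le2$, and the right side is at most $4h_n$ if $|t_{n+2}|\le2$. So \eqref{CH} gives $16h_{n+2}\le(16h_n)^2$. As $\sigma(H)$ is bounded, $\log h_n\le C(\lambda)2^{n/2}$ for all $n\ge0$. By the binary expansion of $n$, the matrix $T_n$ is a product of factors $A_j$ or $B_j$ with distinct $j\le\log_2n$. Summing a geometric series and using \eqref{reflect} finishes the proof.
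\end{proof}

\begin{proof}[Proof of Proposition \ref{extended}]
If $t_k=0$, then $A_{k+2}=B_{k+2}=I$ by \eqref{CH}. So $T_n$ takes finitely many values for $n\ge0$, and by \eqref{reflect} also for $n<0$.
\end{proof}

\section{Density and uncountability of $\Sigma_{II}$ and $\Sigma_{III}$}\label{sec-dense}

From now on $m$ runs through one parity class: the even integers for type II, the odd integers for type III.

\begin{lemma}\label{growth}
Condition \eqref{type} holds for all large $m$ if and only if $|t_m|\le1$ for all large $m$. In that case Lemma \ref{form} applies, and there is $\gamma>0$ such that, with $\rho_m=\exp(2^{\lfloor m/2\rfloor}\gamma)$ and $m$ large,
\begin{equation}\label{sizes}
|y_m|\sim|z_m|\sim\rho_m,\qquad|t_m|\sim\rho_m^{-1},\qquad-t_{m+1}\sim\rho_m^2=\rho_{m+2}.
\end{equation}
\end{lemma}

\begin{proof}
Assume \eqref{type} for all large $m$. Then $t_m^2(2-t_{m+1})\in[0,4]$ by \eqref{trace}, while $2-t_{m+1}\notin[0,4]$. This forces $|t_m|\le1$.

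Conversely, assume that $|t_m|\le1$ for all large $m$. By \eqref{below}, $t_n<2$ for all $n\ge2$. So Lemma \ref{form} applies, no $y_n$ vanishes, and no $z_n$ vanishes because $\lambda\ne0$. For large $m$, \eqref{yz} and \eqref{quad} give
$$z_{m+2}^2=y_{m+1}^2\,y_m^2\,z_m^2,\qquad 1\le y_{m+1}^2\le3,\qquad z_m^2+3\le y_m^2\le z_m^2+4 .$$
Thus $z_{m+2}^2\ge3z_m^2$, so $|z_m|\to\infty$. It follows that $|y_m|\sim|z_m|$ and
$$\log|z_{m+2}|=2\log|z_m|+O(1).$$
The sequence $2^{-\lfloor m/2\rfloor}\log|z_m|$ therefore has increments $O(2^{-m/2})$. If $\gamma$ is its limit, then $\log|z_m|=2^{\lfloor m/2\rfloor}\gamma+O(1)$, and $\gamma>0$ because $|z_m|\to\infty$. Finally, $t_m=y_{m+1}/y_m$ and $t_{m+1}=2-y_m^2$ give the rest of \eqref{sizes}, and with it \eqref{type}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
Let $O$ be an open interval that meets $\sigma(H)$. By Lemma \ref{weyl} it meets $\Sigma_I$.

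Call a compact interval $\Delta$ an \emph{$m$-interval} if $t_m(\Delta)=[-1,1]$. By continuity, an interval on which $t_m$ takes a value $\le-1$ and a value $\ge1$ contains an $m$-interval. In particular, $O$ contains an $m$-interval for every large $m$.

\smallskip
\noindent\textbf{Claim.} For $m\ge2$, every $m$-interval contains two disjoint $(m+2)$-intervals.
\smallskip

Choose $E_\pm$ in the interval with $t_m(E_\pm)=\pm1$, and $E_0$ between them with $t_m(E_0)=0$. By \eqref{trace} and \eqref{quad},
$$t_{m+2}(E_0)=2,\qquad t_{m+2}(E_\pm)=t_{m+1}(E_\pm)=-1-z_m(E_\pm)^2\le-1 .$$
So there is an $(m+2)$-interval between $E_-$ and $E_0$, and another between $E_0$ and $E_+$. Neither contains $E_0$, which proves the claim.

\smallskip
Iterating the claim gives a binary tree of nested compact intervals in $O$. The intersections along its uncountably many branches are nonempty and pairwise disjoint. At each of their points, $|t_m|\le1$ for all large $m$ of the parity we started with. By Lemma \ref{growth}, $O$ contains uncountably many energies of type II and uncountably many of type III.

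The inclusion of the three sets in $\sigma(H)$ is part of Lemma \ref{inspec} below, whose proof does not use the present theorem.
\end{proof}

\section{Type-II and type-III energies}\label{sec-types}

Fix $E\in\Sigma_{II}\cup\Sigma_{III}$. The integer $m$ is large and has the corresponding parity. We write $L=2^m$ and $\rho=\rho_m$.

\subsection{The sites $L$, $2L$, $3L$ and $4L$}
The matrix
$$R=\sgn(z_{m+1})R_{m+1}$$
does not depend on $m$, because $R_{m+3}=-R_{m+1}$ and $z_{m+3}=t_{m+1}y_{m+1}^2z_{m+1}$ with $t_{m+1}<0$. Note that
\begin{equation}\label{R}
R=\pm U\ \text{ for type II},\qquad R=\pm JU\ \text{ for type III}.
\end{equation}
Since $R^2=I$ and $\tr R=0$, there is a real unit vector $s$ with $Rs=s$. Put $\hat s=Js$. Then $R\hat s=-\hat s$ and $J\hat s=-s$, and $(s,\hat s)$ is a basis.

\begin{lemma}\label{four}
For every fixed vector $v$ that is not a multiple of $s$,
\begin{gather}
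\|T_{jL}\|,\ \|\overline T_{jL}\|\lesssim\rho,\qquad\|T_{jL}s\|\lesssim\rho^{-1}\qquad(j=1,3),\label{odd}\\
\|T_{jL}v\|\gtrsim\rho^2\qquad(j=2,4),\label{even}\\
T_{2L}s=\pm\tfrac1{\sqrt2}\,\hat s+O(\rho^{-2}).\label{return}
\end{gather}
\end{lemma}

\begin{proof}
We have $y_mz_mJR_m=z_{m+1}R_{m+1}=|y_mz_m|R$, so $z_mR_m=-\xi|z_m|JR$ with $\xi=\sgn y_m$. In the basis $(s,\hat s)$, formula \eqref{AB} therefore reads
\begin{align*}
2A_m&=\begin{pmatrix}t_m&-\xi(|y_m|+|z_m|)\\ \xi(|y_m|-|z_m|)&t_m\end{pmatrix},\\
2A_{m+1}&=\begin{pmatrix}t_{m+1}+|z_{m+1}|&-y_{m+1}\\ y_{m+1}&t_{m+1}-|z_{m+1}|\end{pmatrix}.
\end{align*}
Both matrices have determinant $4$. We estimate their entries by \eqref{sizes}.

In the first matrix, the diagonal is $O(\rho^{-1})$ and the upper right entry has modulus $\sim\rho$. The determinant forces the lower left entry to be $O(\rho^{-1})$. In the second, $|y_{m+1}|=\sqrt{2-t_{m+2}}=\sqrt2+O(\rho^{-2})$, and the lower right entry is a sum of two negative terms of modulus $\sim\rho^2$. The determinant forces the upper left entry to be $O(\rho^{-2})$. Reading off the columns, we obtain \eqref{return} and
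$$\|A_ms\|\lesssim\rho^{-1},\qquad\|A_m\hat s\|\sim\rho,\qquad\|A_{m+1}\hat s\|\sim\rho^2 .$$
The remaining estimates for $T_{jL}$ follow, since
$$T_L=A_m,\quad T_{2L}=A_{m+1},\quad T_{3L}=B_m^2A_m=t_mA_{m+1}-A_m,\quad T_{4L}=A_{m+2}.$$
Finally, conjugation by $J$ exchanges $A_m$ and $B_m$, so $\overline T_{jL}=JT_{jL}J^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{norm}}
The limit $\gamma$ exists and is positive by Lemma \ref{growth}. In view of \eqref{reflect} and $\sqrt8<3$, the theorem is a consequence of the following estimates.

\begin{prop}\label{all}
There is $\alpha>0$ such that, for every fixed $v$ that is not a multiple of $s$ and all $n\ge1$,
$$\|T_ns\|\lesssim n^\alpha,\qquad\|T_n\|\lesssim n^\alpha e^{2\gamma\sqrt n},\qquad\|T_nv\|\gtrsim n^{-\alpha}e^{\gamma\sqrt{n/8}}.$$
\end{prop}

\begin{proof}
Put $N_m=\max\{\|T_k\|,\|\overline T_k\|:0\le k\le 2^m\}$. By \eqref{reflect} and \eqref{cut}, if $j\ge1$ and $|n-jL|\le L$, then every vector $x$ satisfies
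\begin{equation}\label{near}
N_m^{-1}\|T_{jL}x\|\le\|T_nx\|\le N_m\|T_{jL}x\|,
\end{equation}
and the same holds for $\overline T$.

Every $n\in[0,4L]$ is within distance $L$ of $L$ or of $3L$. So \eqref{odd} and \eqref{near} give $N_{m+2}\le C\rho_mN_m$ with a constant $C>1$, that is,
$$N_{m+2}/\rho_{m+2}\le C\,N_m/\rho_m .$$
Hence $N_m\lesssim L^\alpha\rho$, where $4^\alpha=C$.

Given a large $n$, choose $m$ with $L\le n\le4L$. Then \eqref{odd} and \eqref{near} give
$$\|T_ns\|\lesssim L^\alpha,\qquad\|T_n\|\lesssim L^\alpha\rho^2 .$$
The site $n$ is also within distance $L$ of $2L$ or of $4L$, so \eqref{even} and \eqref{near} give
$$\|T_nv\|\gtrsim L^{-\alpha}\rho .$$
It remains to note that $\gamma\sqrt{n/8}\le\log\rho\le\gamma\sqrt n$.
\end{proof}

\subsection{Subordinate solutions}
By Proposition \ref{all} and \eqref{reflect}, every solution $\phi$ has the following two properties for $n\ge1$:
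\begin{itemize}
\item $\|\vec\phi_n\|\lesssim n^\alpha$ if $\vec\phi_0$ is a multiple of $s$, and otherwise $\|\vec\phi_n\|\gtrsim e^{\gamma\sqrt n/3}$;
\item $\|\vec\phi_{-n}\|\lesssim n^\alpha$ if $\vec\phi_0$ is a multiple of $Us$, and otherwise $\|\vec\phi_{-n}\|\gtrsim e^{\gamma\sqrt n/3}$.
\end{itemize}
So the initial vector $s$ gives a right-subordinate solution, and $Us$ gives a left-subordinate one. It remains to identify these vectors and the values at the dyadic sites.

\begin{proof}[Proof of Theorem \ref{II}]
By \eqref{R}, $s$ and $\hat s$ are eigenvectors of $U$ with opposite eigenvalues. Replacing $s$ by $-s$ if necessary, we have $s=v_{\eta\pi/4}$, $Us=-\eta s$ and $\hat s=\sqrt2\,c\,v_{-\eta\pi/4}$ for some $\eta=\pm1$ and $c\ne0$. Let $\vec\psi_n=T_ns$. Then $\vec\psi_{-n}=-\eta U\vec\psi_n$ by \eqref{reflect}. The dyadic estimates are \eqref{odd} and \eqref{return} with $m=2n$.
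\end{proof}

\begin{proof}[Proof of Theorem \ref{III}]
By \eqref{R}, $\hat s=JRs=\pm Us$. So $s=v_\theta$ is not an eigenvector of $U$, which means that $\theta\not\equiv\pm\pi/4\pmod\pi$. Let $\vec\psi^r_n=T_ns$ and $\vec\psi^l_n=T_nUs$. Then $\vec\psi^l_{-n}=U\vec\psi^r_n$ by \eqref{reflect}. The dyadic estimates are \eqref{odd} with $m=2n+1$ and \eqref{return} with $m=2n-1$.
\end{proof}

\section{Local dimensions}\label{sec-dim}

\subsection{Two lemmas}
Fix $E$. Let $P_\epsilon$ be the spectral projection of $H$ for the interval $(E-\epsilon,E+\epsilon)$, and put
$$\mu_\epsilon=\mu((E-\epsilon,E+\epsilon))=\|P_\epsilon\delta_0\|^2+\|P_\epsilon\delta_1\|^2 .$$

\begin{lemma}\label{inspec}
If $E\in\Sigma_I\cup\Sigma_{II}\cup\Sigma_{III}$, then $d_\mu(E)\le2$. In particular, $E\in\sigma(H)$.
\end{lemma}

\begin{proof}
Suppose that $d_\mu(E)>2$. Then $\int|x-E|^{-2}\,d\mu(x)<\infty$, so $(H-E)g=\delta_0$ for some $g\in\ell^2(\Z)$. On each of the half-lines $n\ge0$ and $n\le0$, the sequence $g$ agrees with a solution. By Proposition \ref{extended} for type I, and by \eqref{even} and \eqref{return} for the other types, no nonzero solution tends to $0$ at $+\infty$. By \eqref{reflect}, none does at $-\infty$. Hence $g=0$, a contradiction.
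\end{proof}

\begin{lemma}
For $f\in\ell^2(\Z)$ and $i\in\{0,1\}$,
\begin{align}
\|\vec f_0\|&\le\mu_\epsilon^{1/2}\|f\|+\epsilon^{-1}\|(H-E)f\|,\label{lower}\\
\|P_\epsilon\delta_i\|&\le\epsilon\|f\|+\|(H-E)f-\delta_i\|.\label{up}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{lower}, use $|(P_\epsilon f)_i|\le\|P_\epsilon\delta_i\|\,\|f\|$ and $\|f-P_\epsilon f\|\le\epsilon^{-1}\|(H-E)f\|$. For \eqref{up}, use $\|P_\epsilon(H-E)f\|\le\epsilon\|f\|$.
\end{proof}

\subsection{Proof of Theorem \ref{locdim}}\

\emph{Type I.} Let $g$ satisfy $(H-E)g=\delta_i$ and vanish for $n\le i$. It is bounded by Proposition \ref{extended}. Put $\ell=\lceil1/\epsilon\rceil$, and let $\chi$ equal $1$ on $[-\ell,\ell]$, vanish outside $(-2\ell,2\ell)$, and be linear in between. For $f=\chi g$,
$$((H-E)f-\delta_i)_n=(\chi_{n+1}-\chi_n)g_{n+1}+(\chi_{n-1}-\chi_n)g_{n-1}.$$
So $\|(H-E)f-\delta_i\|\lesssim\ell^{-1/2}$, while $\|f\|\lesssim\ell^{1/2}$. By \eqref{up}, $\mu_\epsilon\lesssim\epsilon$, and $d_\mu(E)\ge1$.

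\smallskip
For the other two types we use the notation of Section \ref{sec-types}. Suppose that $(H-E)g=h\in\{0,\delta_0,\delta_1\}$. Suppose also that $g$ is a multiple of the right-subordinate solution for $n\ge1$, and of the left-subordinate solution for $n\le0$. Let $f$ equal $g$ on $[1-L,L]$ and $0$ elsewhere. By Proposition \ref{all}, \eqref{odd} and \eqref{reflect},
\begin{equation}\label{trunc}
\|f\|\lesssim L^{\alpha+1},\qquad\|(H-E)f-h\|^2=\|\vec g_L\|^2+\|\vec g_{-L}\|^2\lesssim\rho^{-2}.
\end{equation}
Recall that $L\sim(\log\rho)^2$.

\smallskip
\emph{Type II.} Take $g=\psi$, $h=0$ and $\epsilon=\rho^{-1/2}$. For large $m$, \eqref{lower} and \eqref{trunc} give
$$\mu_\epsilon\gtrsim L^{-2\alpha-2}\sim|\log\epsilon|^{-4\alpha-4}.$$
Hence $d_\mu(E)=0$.

\smallskip
\emph{Type III.} The solutions $\psi^l$ and $\psi^r$ are independent, so $W=\psi^l_0\psi^r_1-\psi^l_1\psi^r_0\ne0$. Take $h=\delta_i$ and the Green's function
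$$g_n=W^{-1}\psi^l_{\min(n,i)}\psi^r_{\max(n,i)}.$$
Given a small $\epsilon$, choose $m$ with $\epsilon^{-1}\le\rho<\epsilon^{-2}$. Then \eqref{up} and \eqref{trunc} give
$$\mu_\epsilon\lesssim\epsilon^2|\log\epsilon|^{4\alpha+4}.$$
So $d_\mu(E)\ge2$, and equality holds by Lemma \ref{inspec}.

\smallskip
The set $\Sigma_I$ is countable and contains no atom of $\mu$, so $\mu(\Sigma_I)=0$. For the last two assertions we use a standard fact \cite[Proposition 10.1]{F}. Let $F\subset\R$ be a Borel set. If $d_\mu\le d$ on $F$, then $\dim_HF\le d$; if $d_\mu\ge d$ on $F$ and $\mu(F)>0$, then $\dim_HF\ge d$. The first part gives $\dim_H\Sigma_{II}=0$. The second gives $\mu(\Sigma_{III})=0$, since a subset of $\R$ has dimension at most $1$. \qed

\end{document}
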